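\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Energy balance for homogeneous flows]{The Energy Balance for Homogeneous Statistical Solutions of the Navier-Stokes and Euler Equations in the Plane}
\author{Claude}
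\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homogeneous statistical solutions are random incompressible flows on the whole space whose law is invariant under translations. Their construction, due to Vishik and Fursikov, yields an energy inequality in mean. We prove that in two dimensions every such solution satisfies the energy equality, with no assumption on the pressure or on moments of order higher than two. The result includes the Euler equations. We deduce that vanishing viscosity limits of homogeneous flows with finite mean initial enstrophy conserve the mean energy, as postulated in Batchelor's theory of two-dimensional turbulence. For rougher data, the same holds whenever the second-order structure functions are uniformly bounded by $C|h|^{2\alpha}$ with $\alpha>1/2$.
\end{abstract}

\maketitle

\section{Introduction}
We study the incompressible Navier-Stokes ($\nu>0$) and Euler ($\nu=0$) equations on $[0,T]\times\R^2$,
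\begin{equation}\label{eq:NS}
\begin{split}
\partial_t u+\Div(u\otimes u)+\nabla p&=\nu\Delta u,\\
\Div u&=0,\\
u(0,x)&=\bar u(x),
\end{split}
\end{equation}
for random velocity fields whose law is invariant under spatial translations. This is the classical setting of homogeneous turbulence. A nonzero flow of this kind has infinite total energy, so one works with means per unit area, denoted by $\av{\cdot}$. The basic law of the theory is the balance
\begin{equation}\label{eq:balanceintro}
\av{|u(t)|^2}+2\nu\int_0^t\av{|\nabla u(s)|^2}ds=\av{|\bar u|^2}.
\end{equation}
It is usually derived by noting that the flux $(|u|^2+2p)u$ has a constant mean, so that its divergence averages to zero. This requires third moments, which the two terms on the left of \eqref{eq:balanceintro} do not control.

Vishik and Fursikov \cite{VF77,VF88} constructed homogeneous solutions for every homogeneous initial law of finite mean energy, and obtained \eqref{eq:balanceintro} as an inequality. The theory was developed further by Foias and Temam \cite{FT80}, by Basson \cite{Basson}, who constructed solutions with a local energy inequality, and by Chae and Foias \cite{CF94}, who treated the planar Euler equations. On the two-dimensional torus, equality for $\nu>0$ goes back to Lions and Prodi \cite{LP59}. For homogeneous solutions on the plane it has, to our knowledge, remained open. The obstruction is not a lack of local regularity. Energy might gather in ever rarer and more intense structures and disappear from the mean in finite time, or it might arrive from infinity by the reverse process.

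The deterministic theory of non-decaying flows does not exclude this. The bounds of Zelik \cite{Zelik} concern uniformly local spaces, to which the realizations of a homogeneous field, for instance an ergodic Gaussian one, typically do not belong. Weighted energy estimates, as in \cite{Basson,BKT,FDLR}, allow growth at infinity. In the plane, however, a positive energy density is exactly critical for them: the standard bound on the flux out of a ball of radius $R$ is $O(R^2)$, the same order as the energy inside.

The same obstruction appears in the vanishing viscosity limit. Batchelor's theory of decaying two-dimensional turbulence \cite{Batchelor} rests on the conservation of the mean energy as $\nu\to0$. On the torus, conservation is known for vorticity in $L^q$, $q>1$ \cite{CLLS}, and it is equivalent to strong convergence of the approximations \cite{LMP}. Rohner and Weber \cite{RW} give a version of this equivalence for additive noise, and \cite{DP,DY} contain recent extensions. These results use the compactness of the domain. For homogeneous flows, small viscous dissipation and local compactness do not prevent a loss of mean energy in the limit, since $|u_\nu|^2$ may fail to be uniformly integrable.

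We prove that \eqref{eq:balanceintro} holds at every time, for every $\nu\geq0$, and for every homogeneous weak solution whose mean energy and mean enstrophy are integrable in time (Theorem~\ref{thm:energy}). The only normalization is the removal of a spatially uniform drift. The identity even holds almost surely for spatial averages. We then show that for finite mean initial enstrophy the Navier-Stokes solutions converge, along subsequences and together with their second moments, to Euler solutions that conserve mean energy and mean enstrophy (Corollary~\ref{cor:batchelor}). For infinite mean enstrophy, we give a sufficient condition involving only second-order statistics (Theorem~\ref{thm:inviscid}).

The proof combines two observations. The first is that the flux out of $B_R$, divided by $R^2$, is bounded by the square root of the energy density times $R^{-2}\norm{u}^2_{L^4(B_{4R})}$, up to a harmless far-field term. The latter quantity is quadratic in $u$. The second is that it is the $\ell^2$ norm, divided by $R^2$, of about $R^2$ identically distributed integrable variables. It therefore tends to zero, although the corresponding $\ell^1$ norm does not. This gain is just enough in the plane. We do not treat three dimensions, uniqueness, or the limit $t\to\infty$.

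Section~\ref{sec:not} fixes the notation and the notion of solution. Section~\ref{sec:balance} contains the balance laws and the vanishing viscosity limit. A local energy identity is proved in the appendix.

\section{Notation and preliminary results}\label{sec:not}
Let $B_R(x)$ be the ball of radius $R$ about $x$, $B_R=B_R(0)$ and $Q=[0,1)^2$. We fix a nonnegative, radially nonincreasing $\zeta\in C_c^\infty(B_1)$ with $\int\zeta^2=1$ and put, for $R>0$,
\[
\zeta_R(x)=R^{-1}\zeta(x/R),\qquad \chi_R=\zeta_R^2.
\]
Thus $\int\chi_R=1$. The spatial mollification of a field $g$ is $g^r=\chi_r*g$.

\begin{definition}[Weak solutions]\label{def:weak}
A pair of divergence free fields $\bar u\in L^2_\loc(\R^2)$, $u\in L^2(0,T;L^2_\loc(\R^2))$ is a \emph{weak solution} of \eqref{eq:NS} if
\[
\int_0^T\!\!\int \big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi+\nu u\cdot\Delta\varphi\big)\,dx\,dt+\int\bar u\cdot\varphi(0)\,dx=0
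\]
for all divergence free $\varphi\in C_c^\infty([0,T)\times\R^2)$.
\end{definition}

A random pair $(\bar u,u)$ is \emph{homogeneous} if its law is invariant under simultaneous spatial translations. We use the same word for any field $g$ that depends on $(\bar u,u)$ measurably and commutes with translations, and we write
\[
\av{g}=\E\int_Q g\,dx.
\]

\begin{definition}[Homogeneous statistical solutions]\label{def:hom}
A \emph{homogeneous statistical solution} with viscosity $\nu\geq0$ is a homogeneous pair $(\bar u,u)$ which is almost surely a weak solution and satisfies
\begin{equation}\label{eq:moments}
\av{|\bar u|^2}+\int_0^T\av{|u|^2+|\nabla u|^2}dt<\infty.
\end{equation}
\end{definition}

For $\nu>0$, such a solution exists for every homogeneous, divergence free initial law with $\av{|\bar u|^2}<\infty$ \cite[Chapter VII]{VF88}. We will not use how it is constructed.

\begin{theorem}[Ergodic theorem \cite{Wiener}]\label{thm:ergodic}
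Let $g$ be homogeneous and locally integrable, with $\av{|g|}<\infty$ or $g\geq0$. Then almost surely the limit
\[
[g]:=\lim_{R\to\infty}\fint_{B_R(x)}g=\lim_{R\to\infty}\int\chi_R\,g
\]
exists and does not depend on $x$, and its expectation is $\av{g}$. For $g\geq0$ the value $+\infty$ is allowed.
\end{theorem}

Here $[g]$ is the conditional expectation of $\int_Qg$ given the translation invariant events. The case $g\geq0$ follows from the integrable one by truncation and by restriction to the events where this conditional expectation is bounded. The weight $\chi_R$ is admissible because it is a superposition of normalized indicators of balls.

\begin{remark}[Centering]\label{rem:center}
Definition~\ref{def:weak} admits the solutions $u=m(t)$ for arbitrary $m$, so a normalization is necessary. Apply Theorem~\ref{thm:ergodic} to $\int_0^T|u|^2dt$, and to $\int_0^T\theta u\,dt$ for $\theta$ in a countable dense subset of $L^2(0,T)$. It shows that almost surely $\int\chi_Ru\,dx$ converges weakly in $L^2(0,T)$ to a translation invariant limit $m$, with $\E\norm{m}^2_{L^2(0,T)}<\infty$. We call $(\bar u,u)$ \emph{centered} if $m=0$ and $[\bar u]=0$ almost surely.

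Every solution can be centered. Put $\xi(t)=\int_0^tm\,ds$ and
\[
\bar v=\bar u-[\bar u],\qquad v(t,x)=u(t,x+\xi(t))-m(t).
\]
Testing with $\varphi(t,x-\xi(t))$, and using that compactly supported divergence free fields have zero integral, shows that $(\bar v,v)$ is a weak solution. It is homogeneous and centered. Spatial averages do not see the shift, so for almost every $t$ we have $\av{|v(t)|^2}=\av{|u(t)-m(t)|^2}$ and $\av{|\nabla v(t)|^2}=\av{|\nabla u(t)|^2}$.
\end{remark}

We record some rules for computing with means. If $\av{|g|}<\infty$, then $\E\int g\varphi=\av{g}\int\varphi$ for test functions $\varphi$, so derivatives of $g$ have zero mean. In particular, $\av{f\partial_jg}=-\av{g\partial_jf}$ when all four factors have finite mean square. A homogeneous distribution $g$ is a function of finite mean square if and only if $\av{|g^r|^2}$ stays bounded as $r\to0$, and in that case $g^r\to g$ in mean square.

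Let $\eta=\Curl u$ be the vorticity. We write
\[
E(t)=\av{|u(t)|^2},\qquad Z(t)=\av{|\nabla u(t)|^2}=\av{\eta(t)^2},\qquad P(t)=\av{|\nabla\eta(t)|^2},
\]
with values in $[0,\infty]$, and $E_0,Z_0$ for the corresponding means of $\bar u$. The two expressions for $Z$ agree by integration by parts after mollification. When $E,Z,P$ are finite, integration by parts also gives
\begin{equation}\label{eq:interp}
Z\leq(EP)^{1/2},\qquad Z\leq Cr^{-2}E+2\av{|u-u^r|^2}^{1/2}P^{1/2}\quad(r>0).
\end{equation}
For the second bound, write $Z=\av{\eta\,\eta^r}+\av{\eta\Curl(u-u^r)}$ and use $\av{|\eta^r|^2}\leq Cr^{-2}E$.

\section{Energy balance}\label{sec:balance}
\subsection{The balance at fixed viscosity}
The following is our main result. By Remark~\ref{rem:center}, it applies to an arbitrary homogeneous statistical solution once the uniform drift is removed.

\begin{theorem}\label{thm:energy}
Let $(\bar u,u)$ be a centered homogeneous statistical solution with $\nu\geq0$. Then almost surely $u$ has a representative in $C([0,T];L^2_\loc)$ with $u(0)=\bar u$. For every $t\in[0,T]$,
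\begin{equation}\label{eq:pathwise}
\big[|u(t)|^2\big]+2\nu\Big[\int_0^t|\nabla u|^2ds\Big]=\big[|\bar u|^2\big]\quad\text{almost surely},
\end{equation}
and consequently
\begin{equation}\label{eq:energy}
E(t)+2\nu\int_0^tZ(s)\,ds=E_0.
\end{equation}
\end{theorem}

The proof uses three lemmas. They are phrased in terms of the random variables
\begin{equation}\label{eq:Phi}
\Lambda_R=\frac1{R^2}\int_0^T\norm{u}_{L^4(B_{4R})}^2dt,\qquad
G_R=\int_0^T\!\!\int_{|y|\geq4R}\frac{|u|^2}{|y|^3}\,dy\,dt,\qquad
\Phi_R=\Lambda_R+G_R.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $u$ be a homogeneous field with
\begin{equation}\label{eq:L4}
\E\int_0^T\norm{u}_{L^4(Q)}^2dt<\infty.
\end{equation}
Then almost surely $\Phi_R$ is finite for all $R>0$ and tends to zero as $R\to\infty$.
\end{lemma}

\begin{proof}
Finiteness of $\Lambda_R$ follows by covering $B_{4R}$ with unit squares. By homogeneity,
\begin{equation}\label{eq:EG}
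\E G_R=\frac{\pi}{2R}\int_0^TE(t)\,dt<\infty.
\end{equation}
As $G_R$ is nonincreasing in $R$, it tends to zero almost surely.

For an integer $K\geq1$, let $w_K=u\mathbf 1_{\{|u|>K\}}$ and
\[
g_K(x)=\int_0^T\norm{w_K}_{L^4(B_2(x))}^2dt.
\]
The fields $g_K$ are homogeneous and nonincreasing in $K$. By \eqref{eq:L4} and dominated convergence, $\av{g_K}\to0$. Hence $[g_K]\to0$ almost surely.

Let $Q'$ range over the unit lattice squares that meet $B_{4R}$. The square root is subadditive, and $Q'\subset B_2(x)$ for $x\in Q'$. Therefore
\[
\norm{u}_{L^4(B_{4R})}^2\leq K^2|B_{4R}|^{1/2}+\sum_{Q'}\norm{w_K}_{L^4(Q')}^2
\leq CK^2R+\int_{B_{4R+2}}\norm{w_K}_{L^4(B_2(x))}^2dx.
\]
Integrating in time and applying Theorem~\ref{thm:ergodic}, we find $\limsup_{R\to\infty}\Lambda_R\leq16\pi[g_K]$ for every $K$. Now let $K\to\infty$.
\end{proof}

Next we identify the pressure with the local expansion used in the theory of non-decaying solutions \cite{LR}. Let $\mathcal R_i$ be the Riesz transforms and $K_{ij}(x)=-\frac1{2\pi}\partial_i\partial_j\log|x|$ for $x\ne0$. With summation over $i,j$, define for $x\in B_{2R}$
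\begin{equation}\label{eq:pR}
p_R(t,x)=\mathcal R_i\mathcal R_j(\mathbf 1_{B_{4R}}u_iu_j)(t,x)+\int_{|y|\geq4R}\big(K_{ij}(x-y)-K_{ij}(-y)\big)(u_iu_j)(t,y)\,dy.
\end{equation}
For $R'>R$, the difference $p_{R'}-p_R$ does not depend on $x\in B_{2R}$. The gradients thus define a single distribution $\nabla p$ on $\R^2$, with $\Div\nabla p=-\partial_i\partial_j(u_iu_j)$. The kernel in the last integral is bounded by $CR|y|^{-3}$, and the Riesz transforms are bounded on $L^2$. This gives
\begin{equation}\label{eq:pbound}
\frac1{R^2}\int_0^T\Big(\norm{u\otimes u}_{L^2(B_{2R})}+\norm{p_R}_{L^2(B_{2R})}\Big)dt\leq C\Phi_R.
\end{equation}
Note that \eqref{eq:moments} implies \eqref{eq:L4}, by the embedding $H^1(Q)\subset L^4(Q)$.

\begin{lemma}\label{lem:pressure}
Under the assumptions of Theorem~\ref{thm:energy}, almost surely $u\in W^{1,1}(0,T;H^{-1}(B_R))$ for every $R$, and its continuous representative satisfies
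\begin{equation}\label{eq:strongform}
u(t)=\bar u+\int_0^t\big(\nu\Delta u-\Div(u\otimes u)-\nabla p\big)\,ds,\qquad t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
We fix a realization which is a centered weak solution, for which $\Phi_R\to0$, and for which the averages of $|\bar u|^2$ and $\int_0^T|u|^2dt$ over $B_R$ remain bounded. For $\theta\in C_c^\infty([0,T))$, consider the distribution on $\R^2$
\[
h=-\int_0^T\theta'u\,dt-\theta(0)\bar u+\int_0^T\theta\,\big(\Div(u\otimes u)+\nabla p-\nu\Delta u\big)\,dt.
\]
We have $\Curl h=0$ by Definition~\ref{def:weak}, and $\Div h=0$ by the choice of $p$. So $h$ is harmonic. By the mean value property, for each multi-index $\gamma$ and each $R$,
\[
\partial^\gamma h(0)=(-1)^{|\gamma|}\int h\,\partial^\gamma\chi_R\,dx.
\]
Let $R\to\infty$. The first two terms of $h$ contribute $O(R^{-|\gamma|})$ if $|\gamma|\geq1$. If $\gamma=0$ they contribute $o(1)$, because the solution is centered. The viscous term contributes $O(R^{-2})$. Since $\norm{\nabla\partial^\gamma\chi_R}_{L^2}\leq C_\gamma R^{-2}$ for $R\geq1$, the remaining terms contribute $O(\Phi_R)$ by \eqref{eq:pbound}.

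All derivatives of $h$ therefore vanish at the origin, and $h=0$ by analyticity. As $\theta$ is arbitrary, \eqref{eq:strongform} follows. Its integrand lies in $L^1(0,T;H^{-1}(B_R))$ by \eqref{eq:pbound} and \eqref{eq:moments}.
\end{proof}

We can now estimate the exchange of energy with the exterior of a ball. Put
\[
e_R(t)=\int\chi_R|u(t)|^2dx,\qquad d_R(t)=2\nu\int_0^t\!\!\int\chi_R|\nabla u|^2dx\,ds.
\]

\begin{lemma}\label{lem:flux}
Under the assumptions of Theorem~\ref{thm:energy}, almost surely $u\in C([0,T];L^2_\loc)$, and for all $R>0$,
\begin{equation}\label{eq:flux}
\sup_{t\in[0,T]}\big|e_R(t)+d_R(t)-e_R(0)\big|\leq C\Phi_R\Big(e_R(0)^{1/2}+\Phi_R+\frac\nu R\Big).
\end{equation}
The constant $C$ depends only on $\zeta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pressure} we may apply Lemma~\ref{lem:local} of the appendix. It gives the continuity in time and the identity
\[
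e_R(t)+d_R(t)-e_R(0)=\nu\int_0^t\!\!\int|u|^2\Delta\chi_R+2\int_0^t\!\!\int(|u|^2+2p_R)\,\zeta_Ru\cdot\nabla\zeta_R.
\]
Let $\mathcal D<\infty$ be the left-hand side of \eqref{eq:flux}. Since $|\Delta\chi_R|\leq CR^{-4}$ and $\norm{u}_{L^2(B_R)}^2\leq CR\norm{u}_{L^4(B_R)}^2$, the first term on the right is at most $C\nu\Phi_R/R$ in absolute value. For the second we use $|\nabla\zeta_R|\leq CR^{-2}$, the bound \eqref{eq:pbound}, and
\[
\norm{\zeta_Ru(s)}_{L^2}^2=e_R(s)\leq e_R(0)+\mathcal D.
\]
The Cauchy-Schwarz inequality in space then yields
\[
\mathcal D\leq C\frac\nu R\Phi_R+C\big(e_R(0)+\mathcal D\big)^{1/2}\Phi_R,
\]
and \eqref{eq:flux} follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The continuity and the initial condition are contained in Lemmas~\ref{lem:pressure} and~\ref{lem:flux}. Fix $t$. The field $u(t)$ is a limit of time averages of $u$, so it is homogeneous. By Theorem~\ref{thm:ergodic}, as $R\to\infty$ the quantities $e_R(t)$, $d_R(t)$ and $e_R(0)$ converge almost surely to the three terms of \eqref{eq:pathwise}. The last two limits are finite by \eqref{eq:moments}. The right-hand side of \eqref{eq:flux} tends to zero by Lemma~\ref{lem:conc}, which proves \eqref{eq:pathwise}. Taking expectations gives \eqref{eq:energy}.
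\end{proof}

\begin{remark}[The role of the dimension]
In $\R^d$, the argument of Lemma~\ref{lem:flux} requires $\int_0^T\norm{u}^2_{L^4(B_R)}dt=o(R^{1+d/2})$. The argument of Lemma~\ref{lem:conc} provides $o(R^d)$. These exponents coincide for $d=2$, and the method gives no conclusion for $d=3$.
\end{remark}

\subsection{The enstrophy balance}
To study the limit $\nu\to0$, we need the corresponding identity for the vorticity. No pressure appears here, and the renormalization method of DiPerna and Lions \cite{DL} can be applied directly in mean.

\begin{proposition}\label{prop:enstrophy}
Let $(\bar u,u)$ be as in Theorem~\ref{thm:energy}. If $0\leq s\leq t\leq T$ and $Z(s)<\infty$, then
\begin{equation}\label{eq:enstrophy}
Z(t)+2\nu\int_s^tP\,d\tau=Z(s),
\end{equation}
where the integral is omitted for $\nu=0$. If $\nu>0$, then for every $\delta\in(0,T]$,
\begin{equation}\label{eq:smoothing}
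Z(\delta)\leq\frac{E_0}{2\nu\delta},\qquad \nu^2\int_\delta^TP\,d\tau\leq\frac{E_0}{4\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Taking the curl of \eqref{eq:strongform} and mollifying, we get
\[
\partial_t\eta^\eps+u\cdot\nabla\eta^\eps-\nu\Delta\eta^\eps=c_\eps:=u\cdot\nabla\eta^\eps-\Div(u\eta)^\eps.
\]
The commutator lemma \cite[Lemma II.1]{DL} states that, for $u\in H^1_\loc$ and $\eta\in L^2_\loc$, one has $c_\eps\to0$ in $L^1(Q)$, with $\norm{c_\eps}_{L^1(Q)}\leq C\norm{\nabla u}_{L^2(B_4)}\norm{\eta}_{L^2(B_4)}$ for $\eps<1$. By \eqref{eq:moments} and dominated convergence, $\int_0^T\av{|c_\eps|}d\tau\to0$.

Fix an even $\kappa\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$, with $\kappa(0)=1$. Define $\beta_K$ and $\Gamma_K$ by
\begin{equation}\label{eq:beta}
\beta_K''(z)=2\kappa(z/K)^2,\qquad \Gamma_K'(z)=\kappa(z/K),\qquad\beta_K(0)=\beta_K'(0)=\Gamma_K(0)=0.
\end{equation}
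Then $\beta_K$ is convex and Lipschitz, and $\beta_K(z)\uparrow z^2$ as $K\to\infty$. Multiply the equation for $\eta^\eps$ by $\beta_K'(\eta^\eps)$. The fields $u\beta_K(\eta^\eps)$ and $\beta_K(\eta^\eps)$ have finite means, so their spatial derivatives have zero mean. We obtain
\begin{equation}\label{eq:renorm}
\av{\beta_K(\eta^\eps(t))}+2\nu\int_s^t\av{|\nabla\Gamma_K(\eta^\eps)|^2}d\tau=\av{\beta_K(\eta^\eps(s))}+o(1)
\end{equation}
as $\eps\to0$ with $K$ fixed. The right-hand side is at most $Z(s)+o(1)$.

By Jensen's inequality, $\av{\beta_K(\chi_r*\eta^\eps(t))}\leq Z(s)+o(1)$ for each $r>0$. Letting $\eps\to0$ and then $K\to\infty$ gives $\av{|\eta^r(t)|^2}\leq Z(s)$, and so $Z(t)\leq Z(s)$. In the same order of limits, $\Gamma_K(\eta^\eps)\to\eta$ in mean square on $(s,t)$. If $\nu>0$, weak lower semicontinuity thus gives $\int_s^tP\,d\tau<\infty$.

It follows that $\eta^\eps(t)$, $\eta^\eps(s)$ and, if $\nu>0$, $\nabla\eta^\eps$ converge strongly in mean square. We can pass to the limit $\eps\to0$ in \eqref{eq:renorm} with equality. Monotone convergence as $K\to\infty$ proves \eqref{eq:enstrophy}.

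Finally, $Z(s)$ is finite for almost every $s$, so $Z$ is finite and nonincreasing on $(0,T]$. Then \eqref{eq:energy} gives $2\nu\delta Z(\delta)\leq E_0$, and the second bound in \eqref{eq:smoothing} follows from \eqref{eq:enstrophy}.
\end{proof}

An energy inequality cannot rule out that all the energy is lost in finite time. With the two equalities, the Dirichlet quotient argument familiar from the periodic case \cite{CFKM} gives a sharp lower bound.

\begin{corollary}\label{cor:lower}
Let $(\bar u,u)$ be as in Theorem~\ref{thm:energy}, with $E_0>0$ and $Z_0<\infty$. Then
\[
E(t)\geq E_0\exp(-2\nu tZ_0/E_0),\qquad t\in[0,T].
\]
\end{corollary}

\begin{proof}
We may assume $\nu>0$. As long as $E>0$, \eqref{eq:energy}, \eqref{eq:enstrophy} and \eqref{eq:interp} give $(Z/E)'=2\nu(Z^2-EP)/E^2\leq0$ almost everywhere. Hence $E'\geq-2\nu(Z_0/E_0)E$.
\end{proof}

Equality holds for $u=(e^{-\nu k^2t}\sin(kx_2+\vartheta),0)$, with $\vartheta$ uniformly distributed on $[0,2\pi)$.

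\subsection{The vanishing viscosity limit}
We now show that the balance survives as $\nu\to0$. Uniform integrability of the energy density is part of the conclusion, and is not assumed.

\begin{theorem}\label{thm:inviscid}
Let $(\bar u_n,u_n)$ be centered homogeneous statistical solutions with positive viscosities $\nu_n\to0$, and let all $\bar u_n$ have the same law. Assume that for some $\alpha\in(1/2,1]$ and $M>0$,
\begin{equation}\label{eq:structure}
\int_0^T\av{|u_n(t,\cdot+h)-u_n(t,\cdot)|^2}dt\leq M|h|^{2\alpha}\qquad\text{for all }n\text{ and }|h|\leq1.
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $\nu_n\int_0^T\av{|\nabla u_n|^2}dt\to0$.
\item[(b)] Every subsequence has a further subsequence that can be realized, with unchanged laws, on one probability space $\Omega$ so that $u_n\to u$ in $L^2(\Omega\times(0,T)\times B_R)$ for all $R$. The limit is a centered homogeneous weak solution of the Euler equations with the given initial law, and
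\[
\av{|u(t)|^2}=E_0\qquad\text{for almost every }t\in[0,T].
\]
\end{enumerate}
\end{theorem}

We first bound the rate of change of local averages.

\begin{lemma}\label{lem:drift}
Under the assumptions of Theorem~\ref{thm:energy}, for all $r>0$ and $t\in[0,T]$,
\[
\av{|u^r(t)-\bar u^r|}\leq Ct\big(r^{-1}E_0+\nu r^{-2}E_0^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:strongform} with $\chi_r$, using the pressure $p_r$, and move the Riesz transforms in \eqref{eq:pR} onto $\nabla\chi_r$. By scaling, $\norm{\mathcal R_i\mathcal R_j\nabla\chi_r}_{L^\infty}\leq Cr^{-3}$ and $\norm{\nabla\chi_r}_{L^1}\leq Cr^{-1}$. Hence
\[
|u^r(t,0)-\bar u^r(0)|\leq C\int_0^t\Big(r^{-3}\int_{B_{4r}}|u|^2+\int_{|y|\geq4r}\frac{|u|^2}{|y|^3}+\nu r^{-4}\int_{B_r}|u|\Big)ds.
\]
Take expectations and use $E\leq E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inviscid}]
We mark the quantities associated with $u_n$ by an index $n$, and assume $\nu_n\leq1$.

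\emph{Step 1: the dissipation.} That compactness suppresses dissipation in two dimensions is due to \cite{LMP}. We use the splitting of \cite{DP,DY}, which Proposition~\ref{prop:enstrophy} makes available here. By \eqref{eq:interp}, \eqref{eq:smoothing} and \eqref{eq:structure}, for $r\leq1$ and $\delta>0$,
\[
\nu_n\int_\delta^TZ_n\,dt\leq C\nu_nr^{-2}TE_0+r^\alpha(ME_0/\delta)^{1/2}.
\]
Letting $n\to\infty$ and then $r\to0$, we see that $E_n(\delta)-E_n(T)\to0$.

Near $t=0$ we use the Lipschitz functions $\beta_K$ from \eqref{eq:beta}. By Jensen's inequality and Lemma~\ref{lem:drift},
\[
E_n(\delta)\geq\av{\beta_K(|u_n^r(\delta)|)}\geq\av{\beta_K(|\bar u_n^r|)}-C(K,r,E_0)\,\delta.
\]
The right-hand side does not depend on $n$. Sending $\delta\to0$, then $K\to\infty$, then $r\to0$, we obtain $\liminf_nE_n(T)\geq E_0$. In view of \eqref{eq:energy}, this proves (a).

\emph{Step 2: tightness.} Fix $\sigma\in(1/2,\alpha)$. Using the Sobolev-Slobodeckij seminorm, \eqref{eq:structure} and $E_n\leq E_0$ give $\E\int_0^T\norm{u_n}^2_{H^\sigma(B_R)}dt\leq C_R$. The space $H^\sigma(B_R)$ embeds compactly in $L^4(B_R)$. Together with \eqref{eq:strongform}, \eqref{eq:pbound} and \eqref{eq:EG}, this yields $\E\norm{\partial_tu_n}_{L^1(0,T;H^{-2}(B_R))}\leq C_R$.

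Sets that are bounded in $L^2(0,T;H^\sigma(B_R))$, with time derivatives bounded in $L^1(0,T;H^{-2}(B_R))$, are precompact in $L^2(0,T;L^4(B_R))$ \cite[Corollary 4]{Simon}. By Chebyshev's inequality, the laws of $(\bar u_n,u_n)$ are therefore tight on the Polish space $L^2_\loc\times L^2(0,T;L^4_\loc)$. By Skorokhod's theorem we may assume, along a subsequence, that $(\bar u_n,u_n)\to(\bar u,u)$ almost surely in this space.

The limit is homogeneous, has the given initial law, and is a weak solution with $\nu=0$. By Fatou's lemma it satisfies \eqref{eq:L4} and $E(t)\leq E_0$ for almost every $t$. Likewise, Lemma~\ref{lem:drift} gives $\int_0^T\av{|u^R-\bar u^R|}dt\leq CT^2E_0/R$. Letting $R\to\infty$ shows that the limit is centered.

\emph{Step 3: no energy is lost.} We do not know that $\Lambda_{R,n}$ is small uniformly in $n$. We therefore pass to the limit in \eqref{eq:flux} at fixed $R$, and apply Lemma~\ref{lem:conc} only to the limit $u$. Almost surely, $\Lambda_{R,n}\to\Lambda_R$, $e_{R,n}\to e_R$ in $L^1(0,T)$, and $e_{R,n}(0)\to\bar e_R:=\int\chi_R|\bar u|^2$. Put
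\[
H_R=\liminf_{n\to\infty}\big(G_{R,n}+d_{R,n}(T)\big).
\]
By (a), \eqref{eq:EG} and Fatou's lemma, $\E H_R\leq CTE_0/R$. Hence $H_R\to0$ almost surely along $R=2^j$. Passing to the limit in \eqref{eq:flux} along a random subsequence that attains $H_R$, we find
\[
\frac1T\int_0^T|e_R(t)-\bar e_R|\,dt\leq H_R+C(\Lambda_R+H_R)\big(\bar e_R^{1/2}+\Lambda_R+H_R\big).
\]
Along $R=2^j$, the right-hand side tends to zero almost surely by Lemma~\ref{lem:conc}. Theorem~\ref{thm:ergodic} gives $[\int_0^T|u|^2dt]=T[|\bar u|^2]$, and thus $\int_0^TE\,dt=TE_0$. Since $E\leq E_0$, we conclude that $E=E_0$ almost everywhere.

It remains to deduce strong convergence from the balance, as in \cite{LMP,RW}. The variables $\norm{u_n}^2_{L^2((0,T)\times B_R)}$ converge almost surely, and their expectations converge to $TE_0|B_R|$, which is the expectation of the limit. They are therefore uniformly integrable. Vitali's theorem gives the convergence claimed in (b).
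\end{proof}

For finite mean initial enstrophy, no assumption on the solutions is needed.

\begin{corollary}\label{cor:batchelor}
Let $(\bar u_n,u_n)$ be centered homogeneous statistical solutions with positive viscosities $\nu_n\to0$ and a common initial law with $Z_0<\infty$. Then the conclusions of Theorem~\ref{thm:inviscid} hold. In addition, the limit satisfies
\[
E(t)=E_0,\qquad Z(t)=Z_0\qquad\text{for all }t\in[0,T],
\]
and $\nabla u_n\to\nabla u$ in $L^2(\Omega\times(0,T)\times B_R)$ for all $R$, along the same subsequence.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:enstrophy} gives $Z_n\leq Z_0$, so \eqref{eq:structure} holds with $\alpha=1$ and $M=TZ_0$. The gradients converge weakly in $L^2(\Omega\times(0,T)\times B_R)$, and the limit satisfies \eqref{eq:moments}. Theorem~\ref{thm:energy} and Proposition~\ref{prop:enstrophy} with $\nu=0$ give the two conservation laws. Since $Z_n\leq Z_0=Z$, the norms of the gradients converge, and the weak convergence is strong.
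\end{proof}

\begin{remark}[Energy spectra]
Condition \eqref{eq:structure} holds if the time-averaged energy spectra are bounded at large wavenumbers by $Ck^{-\beta}$ for some $\beta>2$, uniformly in the viscosity. This includes the $k^{-3}$ spectrum of \cite{Batchelor}, also with logarithmic corrections. On the torus, any modulus of continuity suffices \cite{LMP}. Here the restriction $\alpha>1/2$ is used only to exclude an exchange of energy with infinity. We do not know whether it is optimal.
\end{remark}

\appendix
\section{Auxiliary results}
The local energy equality is classical for planar solutions in $L^\infty_tL^2_x\cap L^2_tH^1_x$. Definition~\ref{def:hom} does not provide the first of these bounds, so we give a proof that does without it. It uses the commutator of Constantin, E and Titi \cite{CET}.

\begin{lemma}\label{lem:local}
Let $\nu\geq0$. Suppose that the divergence free fields $\bar u\in L^2_\loc$ and $u\in L^2(0,T;H^1_\loc)$ satisfy \eqref{eq:strongform}, where $\nabla p=\nabla p_R$ on $B_{2R}$ and $p_R\in L^1(0,T;L^2(B_{2R}))$ for every $R$. Then $u\in C([0,T];L^2_\loc)$. For all $\psi\in C_c^\infty(B_R)$ and $t\in[0,T]$,
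\begin{equation}\label{eq:local}
\norm{\psi u(t)}_{L^2}^2+2\nu\int_0^t\!\!\int\psi^2|\nabla u|^2=\norm{\psi\bar u}_{L^2}^2+\nu\int_0^t\!\!\int|u|^2\Delta(\psi^2)+2\int_0^t\!\!\int(|u|^2+2p_R)\,\psi u\cdot\nabla\psi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps<R$. On $B_R$, the field $u^\eps$ is smooth in space and absolutely continuous in time, and
\[
\partial_tu^\eps+u^\eps\cdot\nabla u^\eps+\nabla p_R^\eps-\nu\Delta u^\eps=f_\eps:=u^\eps\cdot\nabla u^\eps-\Div(u\otimes u)^\eps.
\]
Write $\delta_zu(x)=u(x-z)-u(x)$. Since $\Div u=0$,
\[
f_\eps=(u^\eps-u)\cdot\nabla u^\eps-\int\big(\nabla\chi_\eps(z)\cdot\delta_zu\big)\,\delta_zu\,dz,
\]
where $u^\eps-u=\int\chi_\eps\,\delta_zu\,dz$ and $\partial_ju^\eps=\int\partial_j\chi_\eps\,\delta_zu\,dz$. Ladyzhenskaya's inequality on $B_R$ and the bound $\norm{\delta_zu}_{L^2(B_R)}\leq|z|\norm{\nabla u}_{L^2(B_{2R})}$ give
\[
\norm{f_\eps}_{L^2(B_R)}\leq\frac C\eps\sup_{|z|\leq\eps}\norm{\delta_zu}_{L^4(B_R)}^2\leq C_R\norm{\nabla u}_{L^2(B_{2R})}\sup_{|z|\leq\eps}\norm{\delta_zu}_{H^1(B_R)}.
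\]
By dominated convergence, $f_\eps\to0$ in $L^1(0,T;L^2(B_R))$.

Multiplying by $2\psi^2u^\eps$ yields \eqref{eq:local} for $(\bar u^\eps,u^\eps,p_R^\eps)$, with the extra term $2\int_0^t\!\int\psi^2u^\eps\cdot f_\eps$ on the right. Moreover, $|u^\eps|^2+2p_R^\eps\to|u|^2+2p_R$ in $L^1(0,T;L^2(B_R))$, because $u\in L^2(0,T;L^4_\loc)$. The finite number $Y_\eps=\sup_t\norm{\psi u^\eps(t)}_{L^2}$ therefore satisfies $Y_\eps^2\leq C+CY_\eps$, with $C$ independent of $\eps$. So $Y_\eps$ is bounded.

As $\psi$ is arbitrary, $u(t)$ lies in $L^2_\loc$ for every $t$, with local bounds uniform in $t$. Consequently $u^\eps(t)\to u(t)$ in $L^2_\loc$ for every $t$. We may now pass to the limit in each term by dominated convergence, which proves \eqref{eq:local}.

By \eqref{eq:strongform} and the uniform bound, $t\mapsto\psi u(t)$ is weakly continuous in $L^2$. Its norm is continuous by \eqref{eq:local}, so it is strongly continuous.
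\end{proof}

\begin{thebibliography}{99}

\bibitem{Basson}
A.~Basson.
\newblock Homogeneous statistical solutions and local energy inequality for 3D Navier-Stokes equations.
\newblock {\em Comm. Math. Phys.}, 266:17--35, 2006.

\bibitem{Batchelor}
G.~K. Batchelor.
\newblock Computation of the energy spectrum in homogeneous two-dimensional turbulence.
\newblock {\em Phys. Fluids}, 12(Suppl. II):233--239, 1969.

\bibitem{BKT}
Z.~Bradshaw, I.~Kukavica, and T.-P. Tsai.
\newblock Existence of global weak solutions to the Navier-Stokes equations in weighted spaces.
\newblock {\em Indiana Univ. Math. J.}, 71:191--212, 2022.

\bibitem{CF94}
D.~Chae and C.~Foias.
\newblock On the homogeneous statistical solutions of the 2-D Euler equations.
\newblock {\em Indiana Univ. Math. J.}, 43, 1994.

\bibitem{CLLS}
A.~Cheskidov, M.~C. Lopes~Filho, H.~J. Nussenzveig~Lopes, and R.~Shvydkoy.
\newblock Energy conservation in two-dimensional incompressible ideal fluids.
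\newblock {\em Comm. Math. Phys.}, 348:129--143, 2016.

\bibitem{CET}
P.~Constantin, W.~E, and E.~S. Titi.
\newblock Onsager's conjecture on the energy conservation for solutions of Euler's equation.
\newblock {\em Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem{CFKM}
P.~Constantin, C.~Foias, I.~Kukavica, and A.~J. Majda.
\newblock Dirichlet quotients and 2D periodic Navier-Stokes equations.
\newblock {\em J. Math. Pures Appl.}, 76:125--153, 1997.

\bibitem{DP}
L.~De~Rosa and J.~Park.
\newblock Dissipation concentration in two-dimensional fluids.
\newblock arXiv:2508.01440, 2025.

\bibitem{DY}
L.~De~Rosa and U.~K. Yuzbasioglu.
\newblock Hamiltonian compactness and dissipation for the generalized SQG equation in the inviscid limit.
\newblock arXiv:2604.19732, 2026.

\bibitem{DL}
R.~J. DiPerna and P.-L. Lions.
\newblock Ordinary differential equations, transport theory and Sobolev spaces.
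\newblock {\em Invent. Math.}, 98:511--547, 1989.

\bibitem{FDLR}
P.~G. Fern\'andez-Dalgo and P.~G. Lemari\'e-Rieusset.
\newblock Weak solutions for Navier-Stokes equations with initial data in weighted $L^2$ spaces.
\newblock {\em Arch. Ration. Mech. Anal.}, 237:347--382, 2020.

\bibitem{FT80}
C.~Foias and R.~Temam.
\newblock Homogeneous statistical solutions of Navier-Stokes equations.
\newblock {\em Indiana Univ. Math. J.}, 29:913--957, 1980.

\bibitem{LMP}
S.~Lanthaler, S.~Mishra, and C.~Par\'es-Pulido.
\newblock On the conservation of energy in two-dimensional incompressible flows.
\newblock {\em Nonlinearity}, 34:1084--1135, 2021.

\bibitem{LR}
P.~G. Lemari\'e-Rieusset.
\newblock {\em Recent developments in the Navier-Stokes problem}.
\newblock Chapman \& Hall/CRC, Boca Raton, 2002.

\bibitem{LP59}
J.-L. Lions and G.~Prodi.
\newblock Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier-Stokes en dimension 2.
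\newblock {\em C. R. Acad. Sci. Paris}, 248:3519--3521, 1959.

\bibitem{RW}
T.~Rohner and F.~Weber.
\newblock Sufficient conditions for the energy balance for the stochastic incompressible Euler equations with additive noise in two space dimensions.
\newblock arXiv preprint, 2025.

\bibitem{Simon}
J.~Simon.
\newblock Compact sets in the space $L^p(0,T;B)$.
\newblock {\em Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\bibitem{VF77}
M.~I. Vishik and A.~V. Fursikov.
\newblock Solutions statistiques homog\`enes des syst\`emes diff\'erentiels paraboliques et du syst\`eme de Navier-Stokes.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 4:531--576, 1977.

\bibitem{VF88}
M.~I. Vishik and A.~V. Fursikov.
\newblock {\em Mathematical problems of statistical hydromechanics}.
\newblock Kluwer, Dordrecht, 1988.

\bibitem{Wiener}
N.~Wiener.
\newblock The ergodic theorem.
\newblock {\em Duke Math. J.}, 5:1--18, 1939.

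\bibitem{Zelik}
S.~Zelik.
\newblock Infinite energy solutions for damped Navier-Stokes equations in $\R^2$.
\newblock {\em J. Math. Fluid Mech.}, 15:717--745, 2013.

\end{thebibliography}
\end{document}
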